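# The weak Eshelby conjecture for a fixed anisotropic medium: proofs for generic elastic tensors, and of the high-order version for all elastic tensors

Claude

*Autonomous unpublished manuscript*

## Abstract

The weak Eshelby conjecture asserts that the ellipsoid is the only inclusion in which every uniform eigenstrain induces a uniform strain. In three dimensions, the existing proofs require elastic tensors of special forms. In this work, firstly, we prove the conjecture for each fixed elastic tensor outside a proper algebraic subset of the 21-dimensional space of moduli. The same holds within every symmetry class, and three eigenstrains suffice for almost every tensor. There are no exceptions among cubic, transversely isotropic, or nearly isotropic media. Secondly, we prove the weak version of the high-order conjecture for every elastic tensor and every degree $n\ge1$. No regularity of the boundary is assumed. For uniform eigenstrains, an explicitly described set of exceptional tensors is left open.

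## 1. Introduction

Eshelby (1957) showed that a uniform eigenstrain in an ellipsoidal inclusion induces a uniform strain there, and later conjectured that no other shape behaves in this way (Eshelby, 1961). The *weak version* of the conjecture assumes uniformity for all uniform eigenstrains. The *strong version* assumes it for a single one.

For isotropic media, the weak version was proved by Kang and Milton (2008) and Liu (2008). Ammari et al. (2010) showed that two independent loadings suffice, and Yuan et al. (2022) studied the remaining case of the strong version. Xu et al. (2009) treated plane and anti-plane anisotropic problems. The three-dimensional proofs of the weak version rest on the theorem of Dive (1931) and Nikliborc (1932): a domain with a quadratic interior Newtonian potential is an ellipsoid.

The closest earlier work is that of Yuan, Huang and Wang (2021), on cubic, transversely isotropic, orthotropic and monoclinic media. Their generalized weak version assumes uniformity for *all tensors of a symmetry class*, so it is enough to treat one convenient tensor in the class. Their argument for transverse isotropy addresses the whole class. In the other three classes they impose relations such as $C_{12}+C_{44}=0$, under which one displacement component decouples, and they use two eigenstrains. In all these cases the determinant of the acoustic tensor has a quadratic factor, which supplies a Newtonian potential. A general tensor has no such factor, and to our knowledge the conjecture has remained open for it, even with cubic symmetry.

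Ellipsoids also transform polynomial eigenstrains into polynomial strains of the same degree (Asaro and Barnett, 1975). Yuan et al. (2021) gave counter-examples to the strong version of the converse, called the high-order conjecture. They left its weak version as an open problem.

In this work, the medium is fixed throughout. Section 2 formulates the problems. Section 3 proves the weak version under three alternative conditions, one of which holds generically. Section 4 proves the weak high-order version without any condition on the medium. Section 5 describes the tensors that remain.

The main tool is an identity which shows that certain fourth-order potentials are quartic only inside ellipsoids (Lemma 3.1). Related Fourier and projection methods were used by Carrillo and Shu (2022) and Mateu et al. (2022) to identify ellipsoids as minimizers of anisotropic energies. Here no minimality, and no inequality outside the inclusion, is available. A second tool (Lemma 3.2) adapts Dive's idea of comparison with a touching ellipsoid.

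An *inclusion* is a nonempty, bounded, connected open set $\Omega\subset\mathbb R^3$. Saying that $\Omega$ is an ellipsoid means equality up to a null set. If the boundary is Lipschitz, the equality is then exact.

## 2. Formulation of the weak version for a fixed medium

### 2.1. Conjectures for uniform and polynomial eigenstrains

Let $C$ have the usual minor and major symmetries and be positive definite on symmetric tensors. Define
$$T_{ik}(\xi)=C_{ijkl}\xi_j\xi_l,\qquad p(\xi)=\det T(\xi),\qquad A(\xi)=\operatorname{adj}T(\xi).$$
The acoustic tensor $T(\xi)$ is positive definite for real $\xi\ne0$. The form $p$ has degree six, and the entries of $A$ have degree four.

Let $\chi$ be the characteristic function of $\Omega$. Prescribing an eigenstrain $\varepsilon^*$ is equivalent to prescribing the eigenstress $\sigma=C:\varepsilon^*$. The displacement is the decaying solution of
$$T(\partial)u=\operatorname{div}(\chi\sigma).\tag{2.1}$$

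For $n\ge0$, we say that $\Omega$ has property $(P_n)$ if every polynomial eigenstrain of degree $n$ induces in $\Omega$ a polynomial strain of degree at most $n$. By taking differences, eigenstrains of lower degree may be included. Ellipsoids have all these properties (Asaro and Barnett, 1975). The **weak version for $C$** states that $(P_0)$ holds only for ellipsoids. The **weak high-order version** states the same for $(P_n)$, $n\ge1$.

### 2.2. Plane-wave representation

For a compactly supported $\rho\in L^2(\mathbb R^3)$ and $\omega\in S^2$, let $\rho_\omega(t)=\int_{x\cdot\omega=t}\rho$ be the Radon transform. We use the classical Plancherel and inversion formulas, the latter for smooth $\rho$:
$$\int_{S^2}\!\int_{\mathbb R}|\rho_\omega'|^2\,dt\,d\omega=8\pi^2\|\rho\|_{L^2}^2,\qquad \rho(x)=-\frac1{8\pi^2}\int_{S^2}\rho_\omega''(x\cdot\omega)\,d\omega .\tag{2.2}$$
Since $(|t|^3)''''=12\delta$, the function
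$$F(x)=-\frac1{96\pi^2}\int_{S^2}\frac{|x\cdot\omega|^3}{p(\omega)}\,d\omega\tag{2.3}$$
satisfies $p(\partial)F=\delta$ (John, 1955). It is even, homogeneous of degree three, and real analytic away from the origin. The Green function is
$$G(x)=A(\partial)F(x)=-\frac1{8\pi^2|x|}\int_{S^2\cap x^\perp}T(\theta)^{-1}\,d\theta ,\tag{2.4}$$
and $u=G*\operatorname{div}(\chi\sigma)$.

**Lemma 2.1.** *If $\Omega$ has property $(P_n)$ and $\phi$ is a polynomial of degree at most $n$, then $V=G*(\phi\chi)$ is a polynomial of degree at most $n+2$ in $\Omega$.*

*Proof.* A vector field $v$ with symmetric gradient $\varepsilon$ satisfies
$$\partial_j\partial_kv_i=\partial_j\varepsilon_{ik}+\partial_k\varepsilon_{ij}-\partial_i\varepsilon_{jk}.$$
Thus, if $\varepsilon$ is a polynomial of degree at most $d$ in the connected set $\Omega$, then $v$ is one of degree at most $d+1$. The eigenstress $\phi\,(e_k\otimes e_l+e_l\otimes e_k)$ gives $u_i=\partial_lV_{ik}+\partial_kV_{il}$. Apply the observation first to $u$, and then to each row of $V$. ∎

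Put $\Phi=F*\chi$, and define the complex vector space
$$\mathcal J=\{a:\ a\text{ is a form of degree seven and }a(\partial)\Phi=0\text{ in }\Omega\}.$$
For a uniform eigenstress, $u=A(\partial)\sigma\nabla\Phi$. If the induced strain is uniform, $u$ is affine in $\Omega$, so
$$\xi_j\xi_k\,\big(A(\xi)\sigma\xi\big)_i\in\mathcal J\quad\text{for all }i,j,k.\tag{2.5}$$
If $(P_0)$ holds, Lemma 2.1 gives
$$\xi^\alpha A_{ik}(\xi)\in\mathcal J\quad\text{for all }i,k\text{ and }|\alpha|=3.\tag{2.6}$$

## 3. Proofs of the weak version for uniform eigenstrains

Let $Z\subset\mathbb{CP}^2$ be the subscheme defined by the entries of $A$. Its points are the complex directions in which $T$ has rank at most one, and none of them is real. A form *vanishes on $Z$* if it belongs locally to the ideal generated by these entries. The multiplicity of an isolated point is the dimension of its local ring modulo that ideal.

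**Theorem 3.1.** *The weak version holds for $C$ if any one of the following conditions is satisfied:*

1. *$Z$ is empty, or has at most four points counted with multiplicity;*
2. *the body $\{\xi\in\mathbb R^3:p(\xi)\le1\}$ is convex;*
3. *$p$ is reducible over the real numbers.*

Three uniform eigenstresses $\sigma^1,\sigma^2,\sigma^3$ produce 54 forms in (2.5), and the space of forms of degree seven has dimension 36. Let $\Delta(C;\sigma^1,\sigma^2,\sigma^3)$ be the sum of the squares of the $36\times36$ minors of their coefficient matrix. It is a polynomial in its arguments.

**Theorem 3.2.** *If $\Delta(C;\sigma^1,\sigma^2,\sigma^3)\ne0$, an inclusion with uniform strain for these three eigenstresses is an ellipsoid. Moreover, $\Delta\neq0$ for the three shears $e_i\otimes e_j+e_j\otimes e_i$, $i<j$, and every cubic tensor, referred to its cube axes, with*
$$C_{12}+C_{44}\ne0,\qquad C_{11}-C_{12}-2C_{44}\ne0 .$$

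**Corollary 3.3.** *The weak version holds for every cubic or transversely isotropic tensor, and for every tensor in an open neighbourhood of the isotropic ones. In each of the triclinic, monoclinic, orthotropic, tetragonal and trigonal classes it holds outside a proper algebraic subset, and three eigenstrains suffice there.*

We first prove two characterizations of ellipsoids.

### 3.1. Quartic potentials

**Lemma 3.1.** *Let $\psi$ be continuous and almost everywhere positive on $S^2$, and let*
$$k(x)=\int_{S^2}\psi(\omega)\,|x\cdot\omega|\,d\omega .$$
*If $U=k*\chi$ is a polynomial of degree at most four in $\Omega$, then $\Omega$ is an ellipsoid.*

#### Proof of Lemma 3.1

Place the origin at the centroid of $\Omega$, and set
$$M=\frac5{|\Omega|}\int_\Omega x\otimes x\,dx,\qquad h=h(\omega)=\sqrt{\omega\cdot M\omega}.\tag{3.1}$$
With $D=x\cdot\nabla$, introduce the operators
$$L_1=(D-1)(D-4)-M_{ij}\partial_i\partial_j,\qquad L_2=D(D+3)-M_{ij}\partial_i\partial_j .$$
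On functions of $t=x\cdot\omega$, they act as
$$L_1=(t^2-h^2)\partial_t^2-4t\partial_t+4,\qquad L_2=(t^2-h^2)\partial_t^2+4t\partial_t .$$

Firstly, let $\rho$ be real, smooth and compactly supported. Then
$$(k*\rho)(x)=\int_{S^2}\psi(\omega)\,v_\omega(x\cdot\omega)\,d\omega,\qquad v_\omega=|\cdot|*\rho_\omega,\qquad v_\omega''=2\rho_\omega .$$
Define $R_\omega=(t^2-h^2)\rho_\omega'-2t\rho_\omega$. Differentiation gives $(L_1v_\omega)'=2R_\omega$. Hence, integrating by parts,
$$\int\rho_\omega\,L_2L_1v_\omega\,dt=2\int\rho_\omega\big[(t^2-h^2)R_\omega'+4tR_\omega\big]dt=-2\int R_\omega^2\,dt .$$
Multiplying by $\psi$ and integrating over the sphere, we obtain
$$\int\rho\;L_2L_1(k*\rho)\,dx=-2\int_{S^2}\psi(\omega)\int R_\omega^2\,dt\,d\omega .\tag{3.2}$$
Likewise, for $|\alpha|=3$,
$$\int\rho\;\partial^\alpha(k*\rho)\,dx=2\int_{S^2}\psi(\omega)\,\omega^\alpha\int\rho_\omega\rho_\omega'\,dt\,d\omega=0 .\tag{3.3}$$

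Secondly, these identities extend to $\rho=\chi$. Indeed, for $|\alpha|=4$ and a test function $\eta$,
$$\int\eta\,\partial^\alpha(k*\rho)\,dx=-2\int_{S^2}\psi(\omega)\,\omega^\alpha\int\rho_\omega'\eta_\omega'\,dt\,d\omega .$$
By (2.2), this is bounded by a constant times $\|\rho\|_{L^2}\|\eta\|_{L^2}$. For densities supported in a fixed ball, the map $\rho\mapsto k*\rho$ is therefore continuous from $L^2$ to $H^4_{\rm loc}$. By (2.2) and the one-dimensional Poincaré inequality, $\rho\mapsto R$ is continuous into $L^2(S^2\times\mathbb R)$. So we may approximate $\chi$ by mollification.

Thirdly, write $U=U_0+\dots+U_4$ in $\Omega$, with $U_j$ homogeneous of degree $j$. For $|\alpha|=3$, the linear function $\partial^\alpha U_4$ has mean zero on $\Omega$. Thus (3.3) gives $U_3=0$. Since $(D-4)U_4=0$, the function $L_1U$ is a polynomial of degree at most two in $\Omega$. But
$$L_21=0,\qquad L_2x_i=4x_i,\qquad L_2(x_ix_j)=10x_ix_j-2M_{ij},$$
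and all of these have mean zero on $\Omega$, by the choice of the origin and of $M$. The left-hand side of (3.2) therefore vanishes for $\rho=\chi$.

It follows that, for almost every $\omega$, the compactly supported function $\chi_\omega\in H^1(\mathbb R)$ satisfies
$$(t^2-h^2)\chi_\omega'=2t\chi_\omega .$$
On each of the three intervals determined by $\pm h$, it is a multiple of $t^2-h^2$. It must vanish on the two unbounded intervals, and its integral is $|\Omega|$. Hence
$$\chi_\omega(t)=\frac{3|\Omega|}{4h^3}\,(h^2-t^2)_+ .$$
This is the Radon transform of $(|\Omega|/|E|)\chi_E$, where $E=\{x\cdot M^{-1}x<1\}$. By (2.2), the two functions agree almost everywhere. Thus $\Omega$ is the ellipsoid $E$. ∎

We shall apply the lemma in the following form.

> **(Q)** If $q$ is a nonzero, positive semidefinite real quadratic form, and $q\,\xi^\alpha\in\mathcal J$ for all $|\alpha|=5$, then $\Omega$ is an ellipsoid.

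Indeed, all fifth derivatives of $q(\partial)\Phi$ then vanish in $\Omega$. By (2.3), $q(\partial)F=-k/(16\pi^2)$ with $\psi=q/p$.

### 3.2. Radial kernels

Let $r$ be a real form of degree $m>0$ that divides $p$ and is positive away from the origin. For a unit vector $e$, define
$$\kappa_r(e)=\frac1{8\pi^2}\int_{S^2\cap e^\perp}(\partial_e^2\log r)(\theta)\,d\theta .$$

**Lemma 3.2.**

*(a) If $\{r\le1\}$ is convex, then $\kappa_r\ge0$.*

*(b) If $\kappa_r\ge0$ and $\xi_j\xi_k\,(p/r)\,\partial_ir\in\mathcal J$ for all $i,j,k$, then $\Omega$ is an ellipsoid.*

Part (a) is a case of the theorem of Kalton et al. (2007) that three-dimensional normed spaces embed in $L_0$. We include the short argument.

#### Proof of Lemma 3.2

(a) Let $a(t)$ be the area of the section of $\{r\le1\}$ by the plane $\xi\cdot e=t$. Fix $\theta\in S^2\cap e^\perp$, and put $\lambda(s)=m^{-1}\log r(\theta+se)$. For small $t$, the radius $\varrho$ of the section in the direction $\theta$ is given parametrically by
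$$\varrho=\exp(-\lambda(s)),\qquad t=s\exp(-\lambda(s)).$$
Differentiating twice gives $\partial_t^2(\varrho^2)|_{t=0}=-2\lambda''(0)$. Hence $a''(0)=-8\pi^2\kappa_r(e)/m$. By Brunn's theorem, the central section of an origin-symmetric convex body has the largest area among parallel sections. Thus $a''(0)\le0$.

(b) Consider the vector kernel $b=\big((p/r)\nabla r\big)(\partial)F$. It is homogeneous of degree $-2$, and Euler's identity gives $\operatorname{div}b=m\delta$. By hypothesis, $b*\chi$ is affine in $\Omega$. From (2.3), for a unit vector $e$,
$$b(e)=-\frac1{8\pi^2}\int_{S^2}(\nabla\log r)(\omega)\,\delta'(e\cdot\omega)\,d\omega=\frac1{8\pi^2}\int_{S^2\cap e^\perp}\nabla\partial_e\log r\,d\theta .$$

The components orthogonal to $e$ vanish. To see this, note that $g=\partial_e\log r$ is homogeneous of degree $-1$ on $e^\perp$. On the unit circle of that plane, with polar angle $\varphi$, its two partial derivatives are $-\partial_\varphi(g\sin\varphi)$ and $\partial_\varphi(g\cos\varphi)$. Both integrate to zero. Therefore
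$$b(z)=\kappa_r(z/|z|)\,\frac z{|z|^3}.\tag{3.4}$$
The function $\kappa_r$ is even, analytic, nonnegative and not identically zero. So it is positive almost everywhere.

Let $E$ be the ellipsoid of least volume containing $\overline\Omega$, and translate so that $E=\{x\cdot Nx\le1\}$. John's theorem (John, 1948) provides points $x^j\in\overline\Omega\cap\partial E$ and weights $c_j>0$ with
$$\sum_jc_jx^j=0,\qquad\sum_jc_j\,x^j\otimes x^j=N^{-1}.\tag{3.5}$$

For $x$ inside $E$, the distances to $\partial E$ in the directions $-\omega$ and $\omega$ differ by $2(\omega\cdot Nx)/(\omega\cdot N\omega)$. Polar coordinates about $x$ therefore give
$$(b*\chi_E)(x)=\int_{S^2}\kappa_r(\omega)\,\frac{\omega\cdot Nx}{\omega\cdot N\omega}\;\omega\,d\omega ,$$
which is linear in $x$. Hence the continuous field $b*\chi_{E\setminus\Omega}$ has the form $Bx+b_0$ on $\overline\Omega$. Its divergence vanishes in $\Omega$, so $\operatorname{tr}B=0$. By (3.4) and (3.5),
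$$0=\sum_jc_j\,Nx^j\cdot(Bx^j+b_0)=\sum_jc_j\int_{E\setminus\Omega}\kappa_r\!\left(\frac{x^j-y}{|x^j-y|}\right)\frac{Nx^j\cdot(x^j-y)}{|x^j-y|^3}\,dy .$$
Since $Nx^j$ is an outward normal of $E$ at $x^j$, each integrand is positive almost everywhere. Thus $|E\setminus\Omega|=0$. ∎

### 3.3. Proof of Theorem 3.1

Assume $(P_0)$. We need an algebraic fact, whose proof is given in Appendix A.

**Lemma 3.3.** *If $Z$ is finite or empty, every form of degree seven vanishing on $Z$ is a linear combination of the forms (2.6).*

#### (1) At most four points of $Z$

The scheme $Z$ is invariant under complex conjugation and has no real point. It is therefore a disjoint union $Z_1\cup\overline{Z_1}$, where $Z_1$ has total multiplicity at most two. Vanishing on $Z_1$ imposes at most two linear conditions, so some nonzero complex linear form $\ell$ vanishes on $Z_1$.

The real quadratic form $q=\ell\bar\ell$ is nonzero, is positive semidefinite, and vanishes on $Z$. By Lemma 3.3, $q\,\xi^\alpha\in\mathcal J$ for $|\alpha|=5$. Statement (Q) completes the proof.

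#### (2) Convex body $\{p\le1\}$

Since $\partial_ip=\operatorname{tr}(A\,\partial_iT)$, it follows from (2.6) that $\xi_j\xi_k\,\partial_ip\in\mathcal J$. Lemma 3.2 applies with $r=p$. Note that this argument needs only $\kappa_p\ge0$.

#### (3) Reducible $p$

A real factor of $p$ has no nonzero real zero, so its degree is even. Hence $p=rs$, with $r$ a positive definite quadratic form. By Lemma 3.2(a), $\kappa_r\ge0$.

Suppose first that $Z$ is finite or empty. We claim that $s$ vanishes on $Z$. Let $\mathcal O$ be the local ring of $\mathbb{CP}^2$ at a point $\zeta\in Z$.

- If $r(\zeta)\ne0$, the claim at $\zeta$ follows from $s=p/r$ and $AT=pI$.
- If $r(\zeta)=0$, then $\mathcal O/(r)$ is a discrete valuation ring, because the conic is smooth. The matrix $T$ is singular over this ring. So there are $v,w\in\mathcal O^3$ with $Tv=rw$, where one component of $v$ is a unit. Multiplication by $A$ gives $sv=Aw$, which proves the claim at $\zeta$.

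Lemma 3.3 now gives $\xi_j\xi_k\,s\,\partial_ir\in\mathcal J$, and Lemma 3.2(b) applies.

Suppose next that $Z$ is infinite. The entries of $A$ then have a nonconstant greatest common divisor $d$, which may be taken real. Since $d^3$ divides $\det A=p^2$, the form $d$ has no nonzero real zero, and its degree is two or four.

If the degree is two, $d$ is irreducible and $d^2$ divides $p$. If it is four, $p^2$ is a constant multiple of $d^3$, so $p$ is the cube of a real quadratic form. In both cases $p=r_1r_2r_3$, with each $r_i$ a positive definite quadratic form. Then $\kappa_p=\kappa_{r_1}+\kappa_{r_2}+\kappa_{r_3}\ge0$, and the argument of (2) applies. ∎

### 3.4. Proof of Theorem 3.2

If $\Delta\ne0$, then by (2.5) the space $\mathcal J$ contains all forms of degree seven. Statement (Q) applies with $q=|\xi|^2$.

It remains to treat the cubic tensors. Put
$$\mu=C_{44},\quad\beta=C_{12}+C_{44},\quad\gamma=C_{11}-C_{12}-2C_{44},\quad X_i=\xi_i^2,\quad q_i=\mu(X_1+X_2+X_3)+\gamma X_i .$$
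Then $T=\operatorname{diag}(q_1,q_2,q_3)+\beta\,\xi\otimes\xi$. For $\{i,j,k\}=\{1,2,3\}$, without summation,
$$A_{ij}=-\beta\,\xi_i\xi_j\,q_k,\qquad A_{ii}=q_jq_k+\beta(X_jq_k+X_kq_j).$$
The components of $A\sigma\xi$ for the three shears are
$$-\beta\,\xi_1\xi_2\xi_3\,(q_i+q_j)\qquad\text{and}\qquad \xi_i\,g_{ij},\quad\text{where }g_{ij}=A_{jj}-\beta X_jq_k .$$
Let $\mathcal S$ be the span of their products with quadratic forms in $\xi$. We must show that $\mathcal S$ contains every form of degree seven.

Positive definiteness gives $\mu>0$ and $|C_{12}|<C_{11}$. In particular $\gamma+3\mu>0$. Since $\gamma\ne0$, the $q_i$ are independent linear forms in $X$, and so are the three sums $q_i+q_j$. Since $\beta\ne0$, the space $\mathcal S$ contains every monomial of degree seven divisible by $\xi_1\xi_2\xi_3$.

By symmetry, it remains to obtain $\xi_1$ times an arbitrary cubic form in $X$. Cubics divisible by $X_2X_3$ are already covered. The space $\mathcal S$ also contains $\xi_1X_2g_{12}$, $\xi_1X_2g_{21}$ and $\xi_1X_2g_{13}$. On $X_3=0$,
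$$\begin{aligned}
g_{12}&=\mu(X_1+X_2)(C_{11}X_1-C_{12}X_2),\\
g_{21}&=\mu(X_1+X_2)(C_{11}X_2-C_{12}X_1),\\
g_{13}&=(C_{11}X_1+\mu X_2)(\mu X_1+C_{11}X_2)-\beta^2X_1X_2 .
\end{aligned}$$
The first two span the binary quadratics divisible by $X_1+X_2$. At $(X_1,X_2)=(1,-1)$, the third equals $-\gamma(C_{11}+C_{12})\ne0$. So the three span all binary quadratics.

Thus $\mathcal S$ contains $\xi_1$ times every cubic divisible by $X_2$, and likewise by $X_3$. Finally, $\xi_1X_1g_{12}\in\mathcal S$, and the coefficient of $X_1^3$ in $X_1g_{12}$ is $\mu C_{11}\ne0$. This supplies the last monomial. ∎

### 3.5. Proof of Corollary 3.3

For a transversely isotropic tensor with axis $e_3$, the vector $(-\xi_2,\xi_1,0)$ is an eigenvector of $T$ with eigenvalue $C_{66}(\xi_1^2+\xi_2^2)+C_{44}\xi_3^2$. So $p$ is reducible. This includes the isotropic case.

A cubic tensor with $\gamma=0$ is isotropic, and one with $\beta=0$ has diagonal $T$ and reducible $p$. All other cubic tensors are covered by Theorem 3.2.

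For an isotropic tensor, $\{p\le1\}$ is a ball. Its boundary keeps positive curvature under small changes of $C$, so condition 2 holds nearby.

In a suitable frame, each of the five remaining classes consists of the tensors invariant under a subgroup of the rotation group of the cube. These form a linear space that contains the cubic tensors. By Theorem 3.2, the polynomial $\Delta$, evaluated at the three shears, does not vanish identically on that space. ∎

## 4. Proof of the weak version of the high-order conjecture

**Theorem 4.1.** *Let $C$ be any positive definite elastic tensor, and let $n\ge1$. An inclusion with property $(P_n)$ is an ellipsoid.*

### Proof of Theorem 4.1

Put $W=-\operatorname{tr}G$. By (2.4), $W$ is positive, homogeneous of degree $-1$, and analytic away from the origin. Its Fourier transform is $\widehat W=\operatorname{tr}T^{-1}>0$. Place the origin at the centroid, and define $M$ by (3.1).

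#### (1) Reduction of the degree

Let $(H_k)$ be the statement that $W*(\phi\chi)$ is a polynomial of degree at most $k+2$ in $\Omega$ for every polynomial $\phi$ of degree at most $k$. Lemma 2.1 gives $(H_n)$.

Since $\operatorname{div}(xW)=2W$, every compactly supported bounded $g$ satisfies
$$\sum_i\partial_i\big(W*(x_ig)\big)=(D+1)(W*g).$$
Assume $(H_k)$, and take $g=\phi\chi$ with $\deg\phi\le k-1$. In $\Omega$, the function $W*g$ is a polynomial, and the left-hand side has degree at most $k+1$. The operator $D+1$ preserves the degree of a polynomial, so $(H_{k-1})$ follows. Thus $(H_1)$ and $(H_0)$ hold.

#### (2) Invariance of the inclusion

Let $K$ be an antisymmetric matrix, and put $v(x)=MKx$ and $Y=\operatorname{div}(v\chi)$. By $(H_1)$, the function $W*Y$ is quadratic in $\Omega$. So $\nabla(W*Y)=Sx+c$ there, with $S$ symmetric.

The multipliers $\xi_i\xi_j\widehat W$ are bounded and $v\chi\in L^2$. Plancherel's theorem gives
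$$\frac1{(2\pi)^3}\int\widehat W\,|\widehat Y|^2\,d\xi=-\int_\Omega MKx\cdot(Sx+c)\,dx=-\frac{|\Omega|}5\operatorname{tr}(S\,MKM)=0,$$
because $MKM$ is antisymmetric. Hence $Y=0$.

As $\operatorname{div}v=0$, the function $\chi$ is invariant under every flow $\exp(tMK)$. These flows generate the rotation group of the norm $\|x\|=(x\cdot M^{-1}x)^{1/2}$. So $\chi$ agrees almost everywhere with a function of $\|x\|$.

Since $\Omega$ is open, this function equals one almost everywhere near each value that $\|x\|$ takes on $\Omega$. Since $\Omega$ is connected, these values fill an interval, with endpoints $t_0<t_1$. Thus $\Omega=\{t_0<\|x\|<t_1\}$ up to a null set.

#### (3) Exclusion of a cavity

Suppose that $t_0>0$, and write $E_i=\{\|x\|<t_i\}$. Ellipsoids have property $(P_0)$, so $W*\chi_{E_1}$ is quadratic in $E_1$ by Lemma 2.1. By $(H_0)$, the function
$$W*\chi_{E_0}=W*\chi_{E_1}-W*\chi$$
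is then a polynomial in $\Omega$. By analyticity, it is a polynomial in the whole exterior of $E_0$. It tends to zero at infinity, so it vanishes there. This contradicts $W>0$. Therefore $t_0=0$, and $\Omega$ is an ellipsoid. ∎

## 5. Conclusions and discussion

Firstly, we have proved the weak Eshelby conjecture in a single fixed anisotropic medium for an open dense set of elastic tensors of full measure, both among all tensors and within each symmetry class. All the tensors used by Yuan et al. (2021) fall under condition 3 of Theorem 3.1, although their results need fewer eigenstrains for those special tensors. Secondly, we have proved the weak high-order version for every elastic tensor and every degree $n\ge1$, which answers the question raised in that work.

We have not proved the case $n=0$ for every tensor. The proofs show that a tensor admitting a counter-example must have all of the following properties:

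- $p$ is irreducible over $\mathbb R$;
- $Z$ is finite and has at least six points, counted with multiplicity;
- no nonzero positive semidefinite quadratic form vanishes on $Z$;
- $\kappa_p$ takes negative values, so $\{p\le1\}$ is not convex.

We do not claim that these conditions are incompatible, and the conjecture remains open for the tensors that satisfy them. By Theorem 4.1, a non-ellipsoidal inclusion in such a medium must already fail to conserve some linear eigenstrain. We also do not know whether two eigenstrains suffice for a generic tensor.

## Appendix A. Proof of Lemma 3.3

We use the complex associated with a symmetric matrix by Goto and Tachibana (1977) and Józefiak (1978). On antisymmetric, traceless and symmetric $3\times3$ matrices, respectively, define
$$d_2(K)=KT,\qquad d_1(Y)=TY+Y^{\mathsf T}T,\qquad d_0(S)=\operatorname{tr}(AS).$$
Then $d_1d_2=0$ and $d_0d_1=0$. With $\mathcal I$ the ideal sheaf of $Z$, we obtain a complex on $\mathbb{CP}^2$,
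$$0\to\mathcal O(-1)^3\xrightarrow{d_2}\mathcal O(1)^8\xrightarrow{d_1}\mathcal O(3)^6\xrightarrow{d_0}\mathcal I(7)\to0,$$
in which $d_0$ is surjective by the definition of $\mathcal I$.

At a point outside $Z$, a congruence reduces $T$ to the identity or to $\operatorname{diag}(1,1,0)$. In both cases the three maps have ranks $3$, $5$ and $1$. So the complex is exact outside $Z$. In particular, $d_2$ is injective, and the homology sheaves have finite support. Such sheaves have no higher cohomology.

Since $H^2(\mathcal O(-1))=0$, we obtain $H^2(\ker d_1)=0$. Together with $H^1(\mathcal O(1))=0$, this gives $H^1(\operatorname{im}d_1)=0$, and hence $H^1(\ker d_0)=0$. Therefore $d_0$ is surjective on global sections. Every form of degree seven vanishing on $Z$ is thus $\operatorname{tr}(AS)$, where the entries of $S$ are cubic forms. ∎
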